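\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OO}{\widetilde O}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Adv}{\operatorname{Adv}}
\newcommand{\Sum}{\operatorname{Sum}}
\newcommand{\T}{\mathsf T}

\title{Tight Quantum Query Bounds for Minimum Cut\\and Multicut beyond Dense Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lu, Ren and Liu recently found the quantum adjacency-array query
complexity of exact minimum multicut and global minimum cut on simple
graphs with $n$ vertices and $m=\Theta(n^2)$ edges. They left the
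dependence on $m$ open. We prove that, for every $4n\le m\le n^2/5$,
multicut with a budget of $k\ge3$ demands has complexity
$\widetilde\Theta(\min\{m,n^{3/2}\sqrt k\})$, and global minimum cut has
complexity $\widetilde\Theta(n+m/\sqrt n)$. The first result rests on a
new lower bound, which excludes any polynomial quantum speedup for three
demands when $m\le n^{3/2}$. The second rests on a new algorithm. It uses
$\OO(n+\sqrt{m\lambda})$ queries on a graph of edge connectivity
$\lambda$, improving the $\OO(\sqrt{mn})$ bound of Apers and Lee. We also
construct spectral sparsifiers of simple graphs with
$\OO(n/\varepsilon^2)$ queries, and we make the multicut upper bound
depend on the optimum value. For one or two demands we prove an
$\Omega(\sqrt{mn})$ lower bound, and a gap remains. All bounds count
queries only.
\end{abstract}

\section{Introduction}

How does the quantum cost of finding an exact optimum cut change as the
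graph becomes sparser? We consider simple unweighted undirected graphs
with $n$ vertices and $m$ edges, given by adjacency arrays. Global minimum
cut asks for a nontrivial bipartition with the fewest crossing edges.
Minimum multicut asks for a cheapest partition that separates each of at
most $k$ given vertex pairs.

Lu, Ren and Liu~\cite{LRL26} showed that for $m=\Theta(n^2)$ these
problems have query complexity $\widetilde\Theta(n^{3/2})$ and
$\widetilde\Theta(n^{3/2}\sqrt k)$, respectively. They listed smaller edge
counts as an open question. We answer it for global cut and for every
$k\ge3$. Although global cut and three-demand multicut are equally hard on
dense graphs, they separate on sparser ones. At $m=n^{3/2}$, the first
takes $\OO(n)$ queries and the second takes $\widetilde\Omega(m)$.
Table~\ref{tab} lists the bounds.

\begin{table}[htb]
\centering\small
\renewcommand{\arraystretch}{1.25}
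\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.21\linewidth}>{\raggedright\arraybackslash}p{0.36\linewidth}>{\raggedright\arraybackslash}p{0.35\linewidth}@{}}
\toprule
Problem & Earlier bounds & This paper\\
\midrule
Multicut, $k\ge3$
& $\OO(\min\{m,n^{3/2}\sqrt k\})$, shown tight for $m=\Theta(n^2)$~\cite{LRL26}
& $\widetilde\Theta(\min\{m,n^{3/2}\sqrt k\})$; new lower bound\\
Multicut, $k\le2$
& $\OO(\min\{m,n^{3/2}\})$, shown tight for $m=\Theta(n^2)$~\cite{LRL26}
& $\Omega(\sqrt{mn})$; a gap remains\\
Global minimum cut
& $\OO(\sqrt{mn})$~\cite{AL21}, shown tight for $m=\Theta(n^2)$~\cite{LRL26,Senge26}
& $\widetilde\Theta(n+m/\sqrt n)$; new upper bound\\
Spectral sparsifier
& $\OO(\sqrt{mn}/\varepsilon)$ for $\varepsilon\ge\sqrt{n/m}$~\cite{AdW22}
& $\OO(n/\varepsilon^2)$\\
\bottomrule
\end{tabular}
\caption{Bounded-error quantum adjacency-array queries on simple
unweighted graphs with $4n\le m\le n^2/5$.}
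\label{tab}
\end{table}

\subsection{Our results}

We begin with multicut and then turn to global cut and sparsification.
All implicit constants are absolute, and a tilde hides a fixed power of
$\log n$.

\begin{theorem}[Multicut]\label{thm:multi}
Let $n$ be sufficiently large and $4n\le m\le n^2/5$. On connected simple
graphs with exactly $n$ vertices and $m$ edges, minimum multicut with at
most $k$ pairwise vertex-disjoint demands requires
\begin{align}
 \widetilde\Omega\bigl(\min\{m,n^{3/2}\sqrt k\}\bigr)&\quad\text{queries for every }k\ge3,\label{eq:three}\\
 \Omega\bigl(\min\{m,\sqrt{mnk}\}\bigr)&\quad\text{queries for every }k\ge1.\label{eq:one}
\end{align}
Each bound holds separately for the optimum value, an optimal partition
and an optimal edge-removal set, even when the degrees are known.

On any simple graph with at most $k$ demands and optimum $C$, the value
and an optimal partition can be found, without knowing $C$, in
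\begin{equation}\label{eq:upper}
 \OO\bigl(n+\min\bigl\{m,\ n\sqrt C+k\min\{C,n\}\bigr\}\bigr)
\end{equation}
queries.
\end{theorem}

Since $C\le k(n-1)$, the bound~\eqref{eq:upper} is never worse than the
$\OO(n+\min\{m,n^{3/2}\sqrt k\})$ bound of~\cite{LRL26}. For example, it
gives $\OO(n\sqrt{C+1})$ queries for $s$--$t$ cut. Together
with~\eqref{eq:three}, it shows that the worst-case complexity is
\[
 \widetilde\Theta\bigl(\min\{m,n^{3/2}\sqrt k\}\bigr)\qquad(k\ge3).
\]
The bound~\eqref{eq:one} loses no logarithms, and for $m=\Theta(n^2)$ it
recovers the lower bound of~\cite{LRL26}.

\begin{theorem}[Global minimum cut]\label{thm:global}
The edge connectivity $\lambda$ of a simple graph and a minimum-cut shore
can be found in $\OO(n+\sqrt{m\lambda})\le\OO(n+m/\sqrt n)$ queries. For
sufficiently large $n$ and every $4n\le m\le n^2/5$, either output requires
$\Omega(n+m/\sqrt n)$ queries.
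\end{theorem}

Apers and Lee~\cite[Section 1.3]{AL21} suspected that $\OO(n)$ queries
suffice on all simple graphs. This fails on dense
graphs~\cite{LRL26,Senge26}. Theorem~\ref{thm:global} shows that it holds
up to $m=\OO(n^{3/2})$ and no further.

\begin{theorem}[Sparsification]\label{thm:sparse}
For $0<\varepsilon\le1/2$, an $\varepsilon$-spectral sparsifier of a simple
unweighted graph, with $\OO(n/\varepsilon^2)$ edges, can be constructed
with probability at least $0.99$ in $\OO(n/\varepsilon^2)$ queries.
\end{theorem}

Apers and de Wolf~\cite{AdW22} proved that
$\widetilde\Theta(\sqrt{mn}/\varepsilon)$ is optimal for weighted graphs
and asked whether unweighted graphs are easier. Theorem~\ref{thm:sparse}
shows that they are, as far as queries are concerned.

\paragraph{Query complexity and computation.}
As in~\cite{LRL26}, work between queries is free. Our algorithms search
over exponentially many vertex sets, and one of them is obtained from a
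solution of the adversary program. We claim no running-time bounds.

\paragraph{Scope.}
We do not close the gap for $k\in\{1,2\}$. Section~\ref{sec:discussion}
relates that case to an open problem about directed grids. The power of
$\log n$ lost in~\eqref{eq:three} is large and has not been optimized.

\subsection{The two ingredients of the upper bounds}

The algorithm of~\cite{AL21}, which follows Rubinstein, Schramm and
Weinberg~\cite{RSW18}, spends $\OO(\sqrt{mn})$ queries twice. It first
builds a sparsifier. It then learns all $O(n)$ edges that lie in
non-singleton near-minimum cuts. Both steps must be replaced.

\paragraph{Few edges have unexpectedly high resistance (Lemma~\ref{lem:excess}).}
We sample edges by effective resistance~\cite{SS11,AdW22}. Among vertices
of degree at least $h$, the amounts by which edge resistances exceed $4/h$
sum to at most $4n/h$. For regular graphs, a bound of this kind follows
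from the resistance inequality of Coppersmith, Feige and
Shearer~\cite{CFS96}; we need it for arbitrary degrees. Sampling at rate
about $1/h$ requires no search. The excess contributes about $n/h$ samples
among $O(nh)$ array positions, and these can be found with $\OO(n)$
queries.

\paragraph{Searching near-minimum cuts without learning them (Lemmas~\ref{lem:chains} and~\ref{lem:row}).}
We show that the near-minimum cuts isolating one vertex of a given set are
unions of prefixes of two sequences. Their values therefore lie in a Monge
matrix. Once the edges common to all cuts of a submatrix have been
counted, only the arrays of its undecided vertices matter. This permits
the quantum divide-and-conquer method of Childs et al.~\cite{CKKSW22}.
Several classical ideas enter here: the structure of near-minimum
cuts~\cite{Benczur95}, isolating cuts~\cite{LP20}, the search for row minima
by halving~\cite{AKMSW87}, and the use of Monge matrices for minimum
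cut~\cite{MN20}.

\subsection{Lower bounds and related work}

The multicut lower bound of~\cite{LRL26} hides one Hamming weight between
large cliques, using degree-preserving switches as
in~\cite{AL21,BGMP21}. We use the same device with many small cliques, and
so hide many Hamming weights. The difficulty is that an optimum has at most
$kn$ edges, so it can cross only a few of the large hidden bundles. If the
task were just to find the lightest bundle, Grover search would give a
speedup.

We instead let the optimum choose a certificate for a subset-sum problem.
This problem has polylogarithmic certificates and nearly linear quantum
query complexity~\cite{BS13,ABK16}. A small fixed part of the graph checks
the certificate. The check exploits the failure of submodularity for three
terminals, which Dahlhaus et al.~\cite{DJPSY94} used to prove NP-hardness.

For global cut, the dense lower bound was obtained independently
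in~\cite[Section 10.33.10]{Senge26}, where a factor $n/\sqrt m$ is reported
as open for sparser graphs. That is the ratio of $\sqrt{mn}$ to
$m/\sqrt n$. The $\Omega(n)$ bound is due to D\"urr et al.~\cite{DHHM06}.
We therefore claim only the upper bound in Theorem~\ref{thm:global} as new,
and prove the lower bound for completeness.

Section~\ref{sec:model} states the tools we cite. Sections~\ref{sec:multi-up}
and~\ref{sec:global-up} give the cut algorithms. Section~\ref{sec:common}
builds the graphs used in the lower bounds, which are proved in
Sections~\ref{sec:global-low} and~\ref{sec:multi-low}.
Section~\ref{sec:discussion} discusses what remains open, and
Appendix~\ref{sec:sparse} proves Theorem~\ref{thm:sparse}.

\section{Model and preliminaries}\label{sec:model}

The input is a simple graph $G=(V,E)$ with $n\ge2$ vertices. For a
nonnegatively weighted graph $H$ on $V$, let $c_H(X)$ be the weight of the
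edges leaving $X$, and let $\lambda_H$ be its minimum over
$\emptyset\ne X\ne V$. Write $\lambda=\lambda_G\le2m/n$ and
$\vol(X)=\sum_{v\in X}d(v)$. We call $H$ an \emph{$\varepsilon$-sparsifier}
if it is a reweighted subgraph whose Laplacian satisfies
$(1-\varepsilon)L_G\preceq L_H\preceq(1+\varepsilon)L_G$. It then preserves
the cost of every cut and every partition within factors $1\pm\varepsilon$.

\paragraph{Prescribed demands.}
A partition is feasible if it separates every demand pair, and its cost is
the number of edges between parts. A minimum feasible edge-removal set is
the crossing set of an optimal partition, namely the partition into the
components that remain.

\paragraph{Oracle and output.}
A query returns a degree or one entry of a neighbor array, coherently.
Arrays have arbitrary fixed orders. Our algorithms first read all degrees,
after which the input is a string of $2m$ \emph{slots}. An edge is
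\emph{owned} by its slot at the endpoint with smaller $(d(v),v)$ in
lexicographic order. For $h=1,2,4,\dots\le n$, \emph{layer $h$} consists of
the at most $2nh$ slots at vertices with degree in $[h,2h)$. An edge owned
in layer $h$ has both degrees at least $h$. These layers are taken
from~\cite{LRL26}.

A bound involving $C$ or $\lambda$ means that, with probability at least
$2/3$, the algorithm is correct and stops within that bound. A cutoff turns
it into a worst-case bound in terms of $n,m,k$. We write $Q(f)$ for the
bounded-error quantum query complexity of a possibly partial function $f$.

\paragraph{Capped enumeration.}
Given a predicate on $N\le n^2$ slots and $B\ge1$, one can list the marked
slots, or correctly report that there are more than $B$, with
$\OO(\sqrt{NB})$ queries and inverse-polynomial
error~\cite[Theorem 13]{AL21}.

\paragraph{The adversary bound.}
For a Boolean function $g$ on a set of strings over a finite alphabet,
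$\Adv(g)$ is the least $A$ for which there are vectors $u_{x,i}$ with
\[
 \sum_i\|u_{x,i}\|^2\le A\quad\text{for all }x,\qquad
 \sum_{i:x_i\ne y_i}\langle u_{x,i},u_{y,i}\rangle=1\quad\text{if }g(x)\ne g(y).
\]
Lee et al.~\cite{LMRSS11} prove $Q(g)=\Theta(\Adv(g))$. They also show that,
for an absolute constant $c_0$, every function $f$ with finite range has
vectors satisfying
\begin{equation}\label{eq:vectors}
 \sum_i\|v_{x,i}\|^2,\ \sum_i\|v'_{x,i}\|^2\le c_0Q(f),\qquad
 \sum_{i:x_i\ne y_i}\langle v_{x,i},v'_{y,i}\rangle=\mathbf 1[f(x)\ne f(y)]
\end{equation}
for all $x,y$ in its domain.

\paragraph{Hard functions.}
We use three known lower-bound facts.
\begin{itemize}
\item[(F1)] Distinguishing Hamming weights $p$ and $p+1$ on $N$ bits takes
$\Omega(\sqrt{(p+1)(N-p)})$ queries~\cite{NW99}. In particular, parity of
$t$ bits takes $\Omega(t)$ queries.
\item[(F2)] For partial Boolean functions on bit strings, block composition
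satisfies $Q(f\circ g)=\Omega(Q(f)Q(g))$~\cite{HLS07,LMRSS11}; see
also~\cite[Lemma 6]{Kimmel12}.
\item[(F3)] Deciding whether some $\ell$ of $L$ given residues modulo
$M\ge2L^\ell$ sum to zero takes $\Omega(L^{\ell/(\ell+1)}/\sqrt\ell)$
queries, with a constant independent of $\ell$. This is the bound of Belovs
and \v Spalek~\cite{BS13}, in the form given
in~\cite[Appendix A]{ABK16}. We use it only for $\ell=\log_2L$.
\end{itemize}

\section{A multicut upper bound in terms of the optimum}\label{sec:multi-up}

\begin{theorem}\label{thm:multi-up}
Minimum multicut can be solved within the bound~\eqref{eq:upper}.
\end{theorem}

The refinement by unions of classes and the dominant-class argument below
are those of~\cite{LRL26}. We replace their local-gain filters, which need
very accurate sparsifiers, by neighbor sampling. One constant-accuracy call
to Theorem~\ref{thm:sparse} then suffices. The size $n\sqrt C$ also appears
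in the friendly cut sparsifiers of~\cite{AKT22}.

\begin{proof}
Build a $\frac12$-sparsifier $H$, compute its multicut optimum $C_H$, and
set $K=\max\{1,2C_H\}$. Then $C\le K\le3C+1$. The known family
$\mathcal X=\{X:c_H(X)\le3K/2\}$ contains every union of classes of an
optimal partition of $G$. Each of its members has $c_G(X)\le3K$.

Read the arrays of all vertices of degree less than $2\sqrt K$, and of all
demand endpoints of degree at most $2K$. This costs
$O(n\sqrt K+k\min\{C,n\})$ queries. Then take the following steps for each
layer $h\ge\sqrt K$, with $s=h/8$.
\begin{enumerate}
\item Start from the partition $\{V\}$. While some $X\in\mathcal X$ divides
a part into two pieces of size at least $s$, replace that part by the
pieces. Call the result $\mathcal B_h$. There are at most $n/s$ divisions,
so the set $U_h$ of edges crossing $\mathcal B_h$ has size at most
$24nK/h$.
\item Let $u_v$ be the number of edges of $U_h$ at $v$. Sample $O(\log n)$
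slots at every vertex. With high probability this yields a set $Z_h$ that
contains every $v$ with $u_v\ge d(v)/4$ and no $v$ with $u_v<d(v)/8$. Read
the arrays of $Z_h$. Their total length is at most $16|U_h|=O(n\sqrt K)$.
\item Enumerate the edges of $U_h$ owned in layer $h$. This costs
$\OO(\sqrt{nh\cdot nK/h})=\OO(n\sqrt K)$ queries.
\end{enumerate}

The \emph{core} of $P\in\mathcal B_h$ consists of its vertices of degree at
least $h$ whose arrays were not read. Every edge that was neither read nor
enumerated lies inside a core, for the layer in which it is owned.

We claim that no optimal partition $\Pi$ splits a core. A vertex $v$ in the
core of $P$ has more than $3d(v)/4$ neighbors in $P$, so $|P|\ge3s$. Some
class $Y$ of $\Pi$ has $|P\cap Y|\ge s$. Otherwise a union of classes would
meet $P$ in between $s$ and $2s$ vertices, and Step~1 would not have
stopped. Since Step~1 did stop, $|P\setminus Y|<s$. Hence $v$ has more than
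$3d(v)/4-s\ge5d(v)/8$ neighbors in $Y$. Suppose $v\notin Y$. If $v$ is not
a demand endpoint, moving it into $Y$ improves $\Pi$. If it is an endpoint,
then $d(v)>2K$ and $\Pi$ costs more than $K$. Both are impossible, so the
whole core lies in $Y$.

The acquired edges give the exact cost of every partition that splits no
core. Return a cheapest feasible such partition. If the query count ever
exceeds $n+2m$, read the whole graph instead.
\end{proof}

\section{The global minimum-cut upper bound}\label{sec:global-up}

\begin{theorem}\label{thm:global-up}
A global minimum cut and its value can be found in
$\OO(n+\sqrt{m\lambda})$ queries.
\end{theorem}

First build a $\frac1{20}$-sparsifier $H$ with $\OO(n)$ queries. If $H$ is
disconnected, return a component and the value zero. Otherwise put
\[
 \mathcal N=\{X:\emptyset\ne X\ne V,\ c_H(X)<\tfrac76\lambda_H\},\qquad
 B=\lceil2\lambda_H\rceil=O(\lambda).
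\]
Since $21/19<7/6$, every minimum-cut shore of $G$ belongs to $\mathcal N$.
Every $X\in\mathcal N$ has $c_G(X)\le B$. In the rest of this section, all
functions of the input are restricted to graphs that have the observed
degrees and have $H$ as a $\frac1{20}$-sparsifier.

\subsection{Two chains of candidates}

For $R\subseteq V$ with $|R|\ge2$ and $r\in R$, let
$\mathcal N_r=\{X\in\mathcal N:X\cap R=\{r\}\}$. Let $W_r$ be the union of
the sets in $\mathcal N_r$.

\begin{lemma}\label{lem:chains}
Every vertex lies in at most two of the sets $W_r$. If
$\mathcal N_r\ne\emptyset$, then $W_r\setminus\{r\}$ can be partitioned into
two possibly empty sequences $a_1,a_2,\dots$ and $b_1,b_2,\dots$ such that
every member of $\mathcal N_r$ has the form
\[
 X_{ij}=\{r\}\cup\{a_1,\dots,a_i\}\cup\{b_1,\dots,b_j\},\qquad i,j\ge0.
\]
\end{lemma}

\begin{proof}
We use a standard inequality for three cuts. Suppose $X_1,X_2,X_3$ have a
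common vertex, and each has a \emph{private} vertex lying in neither of the
others. Then
\begin{equation}\label{eq:triple}
 c_H(X_1)+c_H(X_2)+c_H(X_3)\ge4\lambda_H.
\end{equation}
Indeed, the membership patterns $100,010,001,111$ define four disjoint
nonempty sets, whose boundaries have total weight at least $4\lambda_H$. An
edge leaving one of them leaves some $X_i$. An edge joining two of them
leaves two of the $X_i$. This proves~\eqref{eq:triple}.

A vertex in three sets $W_r$ would be common to three members of
$\mathcal N$ with private vertices in $R$. This
contradicts~\eqref{eq:triple}.

For $u,v\in W_r\setminus\{r\}$, write $u\le v$ if every member of
$\mathcal N_r$ containing $v$ also contains $u$. Suppose $v_1,v_2,v_3$ are
pairwise incomparable. For $i\ne j$, choose $Y_{ij}\in\mathcal N_r$
containing $v_i$ but not $v_j$. Put $X_i=Y_{ij}\cap Y_{il}$, where
$\{i,j,l\}=\{1,2,3\}$. The union $Y_{ij}\cup Y_{il}$ contains $r$ and
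avoids $R\setminus\{r\}$, so its boundary has weight at least $\lambda_H$.
Submodularity gives
\[
 c_H(X_i)\le c_H(Y_{ij})+c_H(Y_{il})-\lambda_H<\tfrac43\lambda_H.
\]
The sets $X_i$ share $r$ and have private vertices $v_i$, again
contradicting~\eqref{eq:triple}.

Order each class of equivalent vertices arbitrarily. The resulting partial
order has no antichain of size three, so Dilworth's theorem partitions it
into two chains. Each member of $\mathcal N_r$ is downward closed and
therefore meets each chain in a prefix.
\end{proof}

The \emph{table} of $(R,r)$ is the unknown matrix $F(i,j)=c_G(X_{ij})$.
Each entry is the value of a nontrivial cut. Let $\pi(i)$ be the first
column attaining the minimum of row $i$. For $i<i'$ and $j<j'$,
submodularity gives the Monge inequality
\[
 F(i,j)+F(i',j')\le F(i,j')+F(i',j).
\]
It follows that $\pi$ is nondecreasing: if $\pi(i')<\pi(i)$, the inequality
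fails for $j=\pi(i')$ and $j'=\pi(i)$. Call row $i$ \emph{live} if
$X_{ij}\in\mathcal N$ for some $j$. The live rows are known from $H$, and
each has minimum at most $B$.

\subsection{Recursive search in a table}

Our recursion has logarithmic depth, so it cannot afford to lose a constant
factor at each level. The next lemma avoids that loss. It combines the two
composition rules of~\cite[Lemmas 1 and 2]{CKKSW22}. We include a proof
because we need partial functions.

Fix $\gamma>0$. A constant Boolean function is a \emph{search} of depth
zero and any size $\sigma\ge0$. A Boolean function $g$ is a search of depth
$\ell$ and size $\sigma$ if some function $f$ on its domain has the
following two properties. First, $Q(f)\le\gamma\sqrt\sigma$. Second, on
each fiber of $f$, the function $g$ is a disjunction of searches of depth
less than $\ell$ whose sizes sum to at most $\sigma$.

\begin{lemma}\label{lem:search}
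A search of depth $\ell$ and size $\sigma$ can be evaluated with
$O(\ell\gamma\sqrt\sigma)$ queries.
\end{lemma}

\begin{proof}
We prove $\Adv(g)\le c_0\ell\gamma\sqrt\sigma$ by induction. Depth zero is
immediate. On one fiber of $f$, write $g=\bigvee_jg_j$. We may assume that
no $g_j$ is constant. Let $u^j$ be optimal vectors for $g_j$, let
$A_j=\Adv(g_j)$, and put $A^2=\sum_jA_j^2$. By induction,
$A\le c_0(\ell-1)\gamma\sqrt\sigma$.

If $g(x)=1$, choose one $j$ with $g_j(x)=1$, and let $u_{x,i}$ be
$\sqrt{A/A_j}\,u^j_{x,i}$ in block $j$ of a direct sum. If $g(y)=0$, let
$u_{y,i}=\bigoplus_j\sqrt{A_j/A}\,u^j_{y,i}$. These vectors are feasible on
the fiber and have value at most $A$.

To join the fibers, take the vectors~\eqref{eq:vectors} for $f$. Use
$v_{x,i}\oplus(e_{f(x)}\otimes u_{x,i})$ when $g(x)=1$, and
$v'_{y,i}\oplus(e_{f(y)}\otimes u_{y,i})$ when $g(y)=0$. The two summands
contribute $1$ and $0$ to the constraint if $f(x)\ne f(y)$, and $0$ and $1$
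otherwise. The value grows by at most $c_0\gamma\sqrt\sigma$.
\end{proof}

A \emph{box} is a rectangle $Y=[i,i']\times[j,j']$ in a table. Its
\emph{free} vertices are $X_{i'j'}\setminus X_{ij}$, and $\vol(Y)$ denotes
their total degree. Its \emph{settled} edges are those between $X_{ij}$ and
$V\setminus X_{i'j'}$. They cross every cut in the box. Let $\beta(Y)$ be
the number of settled edges, truncated at $B+1$. For a single cell, this is
$\min\{F(i,j),B+1\}$.

\begin{lemma}\label{lem:row}
Given $\beta(Y)$, each of the following can be computed with
$\OO(\sqrt{B\vol(Y)})$ queries:
\begin{itemize}
\item[(a)] $\beta(Y')$, for any box $Y'\subseteq Y$;
\item[(b)] $\pi(i)$ and $F(i,\pi(i))$, for a live row $i$ promised to
satisfy $(i,\pi(i))\in Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Every edge settled in $Y$ is settled in $Y'$. The additional settled edges
of $Y'$ are exactly those with an endpoint free in $Y$. Mark each at the
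slot of its smallest such endpoint. One query tests a slot, and only
$\vol(Y)$ slots are involved. Capped enumeration proves (a).

For (b), fix $\tau\le B$ and a one-row box $Y'\subseteq Y$, and compute
$\beta(Y')$. We ask whether $Y'$ has an entry at most $\tau$. For a single
cell, the answer is determined by $\beta(Y')$. Otherwise, divide the
columns into two halves and compute $\beta$ for both by (a). The answer is
the disjunction of the answers for the halves, whose free sets are disjoint
subsets of the free set of $Y'$. The question is therefore a search of
depth $O(\log n)$ and size $\vol(Y')$, with $\gamma=\OO(\sqrt B)$. Apply
Lemma~\ref{lem:search} with error reduction. Binary search on $\tau$ finds
the row minimum, which is at most $B$. Binary search on prefixes of the row
then finds $\pi(i)$.
\end{proof}

\subsection{The complete algorithm and output}

\begin{proof}[Proof of Theorem~\ref{thm:global-up}]
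For each $p=2^{-j}$ with $1\le j\le\lceil\log_2n\rceil+1$, draw $200$ sets
$R$ by including vertices independently with probability $p$. Discard sets
with fewer than two vertices, and form the tables of the others. This takes
no queries. By Lemma~\ref{lem:chains}, the sum of $\vol(W_r)$ over all
tables is $O(m\log n)$.

Fix a minimum-cut shore $S$ with $|S|\le n/2$, and consider the $p$ with
$1/4<p|S|\le1/2$. A sample contains exactly one vertex of $S$ with
probability at least $p|S|(1-p|S|)\ge1/8$. Independently, it meets
$V\setminus S$ with probability at least $1-e^{-1/4}>1/5$. So with
probability at least $1-(39/40)^{200}>0.99$, the set $S$ occurs in a live
row of some table. In that event the smallest entry of a live row is
$\lambda$.

Fix $\tau\le B$ and a set $\mathcal J$ of live rows, possibly from
different tables. We show how to decide whether some row of $\mathcal J$
has minimum at most $\tau$.

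A subproblem is a nonempty set $I$ of consecutive live rows of one table,
together with a box $Y=[\min I,\max I]\times[j,j']$. The value $\beta(Y)$
is known, and it is promised that $\pi(I)\subseteq[j,j']$. The task is to
answer our question for $I\cap\mathcal J$. Use Lemma~\ref{lem:row}(b) to
solve the median row $i$ of $I$. Since $\pi$ is nondecreasing, the earlier
rows of $I$ form a subproblem with columns $[j,\pi(i)]$, and the later rows
form one with columns $[\pi(i),j']$. Omit either if it is empty, and
compute their values of $\beta$ by Lemma~\ref{lem:row}(a).

The two new boxes have disjoint free sets, both contained in that of $Y$.
Their shared column causes no overlap, because their free $b$-vertices are
$b_{j+1},\dots,b_{\pi(i)}$ and $b_{\pi(i)+1},\dots,b_{j'}$. The answer is
the disjunction of the two new answers and a known bit for row $i$. Thus a
subproblem is a search of depth $O(\log n)$ and size $\vol(Y)$, with
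$\gamma=\OO(\sqrt B)$.

The first subproblem of a table has all live rows and all columns. Each of
its settled edges has exactly one endpoint in $W_r$, so its value of
$\beta$ costs $\OO(\sqrt{B\vol(W_r)})$ queries. Each table therefore gives
a search of size $\vol(W_r)$. Their disjunction is a search of depth
$O(\log n)$ and size $O(m\log n)$. By Lemma~\ref{lem:search}, it costs
$\OO(\sqrt{mB})$ queries.

Binary search on $\tau$, with $\mathcal J$ containing all live rows, finds
$\lambda$. Repeatedly halving $\mathcal J$ finds a row attaining it. Compute
$\beta$ for the first box of that table and apply Lemma~\ref{lem:row}(b) to
obtain the column, and hence the shore. There are $O(\log n)$ calls, each
amplified to inverse-polynomial error. With the sparsifier, the total is
$\OO(n+\sqrt{m\lambda})$ queries.
\end{proof}

\section{A common construction for the lower bounds}\label{sec:common}

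From now on, $n$ is sufficiently large and $4n\le m\le n^2/5$.

\subsection{Switches}

A \emph{switch} on four distinct vertices $a,b,a',b'$ is controlled by a
bit. It contributes the edges $ab,a'b'$ if the bit is zero, and $ab',a'b$
if it is one. All our hard graphs consist of fixed edges and switches,
with no vertex pair used twice. Several switches may be controlled by the
same hidden bit or its negation.

Give each switch one fixed slot at each of its four vertices. The degrees
are then independent of the hidden bits, and each slot depends on at most
one known bit position. A graph query is simulated by querying that bit,
writing the neighbor, and querying the bit again to erase it. Lower bounds
for the hidden string thus transfer to the graph up to a factor of two.

\subsection{From weighted templates to simple graphs}

A \emph{template of order $q$} is a connected weighted graph with two or
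three pairwise nonadjacent terminals. Its edges are of three kinds:
\begin{itemize}
\item \emph{terminal edges}, of fixed positive integer weight, which may be
parallel;
\item \emph{unit edges} between nonterminals;
\item \emph{variable edges} between nonterminals, where edge $e$ has weight
$2|x^e|$ for a hidden nonzero block $x^e\in\{0,1\}^{q\times q}$.
\end{itemize}
The first two kinds are called fixed. Two nonterminals are joined at most
once. Each nonterminal meets at most four variable edges, and the weights
$w_e$ of its fixed edges satisfy $\sum_e\lceil w_e/q\rceil\le3q$. The
template problem is to find a cheapest partition separating all terminals.

\begin{lemma}\label{lem:template}
Consider a template of order $q\le m/n$ with $\rho$ terminals and $\nu$
nonterminals. Let $1\le\kappa\le q$ be an integer, and suppose that
\begin{equation}\label{eq:fits}
 q\nu+D\le\frac n{1300},\qquad\text{where}\quad
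 D=10\sum_{e\text{ terminal}}\lceil w_e/\kappa\rceil.
\end{equation}
Then there is a connected simple graph with exactly $n$ vertices and $m$
edges, made of fixed edges and switches controlled by the blocks, and a set
of $\binom\rho2\kappa$ vertex-disjoint demands, with the same optimum as the
template. From any optimal partition or removal set one can tell, without
queries, which fixed edges are cut by a corresponding optimal template
partition.
\end{lemma}

\begin{proof}
\emph{Construction.}
Replace each nonterminal by a \emph{cluster}, initially a clique on $20q$
vertices. Replace each terminal by a \emph{hub}, a complete bipartite graph
between $2\kappa$ centers and $D$ ports. Between each two hubs place
$\kappa$ demands, using each center at most once.

A unit edge becomes one edge between the two clusters. A terminal edge of
weight $w$ receives $\lceil w/\kappa\rceil$ unused ports of its hub. For
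$0\le j<w$, join the port numbered $\lfloor j/\kappa\rfloor$ among them to
vertex $j\bmod q$ of the cluster. No edge is repeated, since $\kappa\le q$.
For a variable edge $e$, reserve vertices $a_1,b_1,\dots,a_q,b_q$ in one
cluster and $a'_1,b'_1,\dots,a'_q,b'_q$ in the other, disjointly for
different $e$. Replace the clique edges $a_ib_j,a'_ib'_j$ by a switch
controlled by $x^e_{ij}$. Every template edge is now represented by as many
graph edges as its weight.

A cluster vertex misses at most $q$ neighbors inside its cluster and has at
most $4q$ outside. A port has at most $\kappa$ neighbors outside its hub.
The graph is connected and has $n_0\le26(q\nu+D)\le n/50$ vertices. Every
edge has an endpoint that is not a center, and such vertices have degree at
most $23q$. So there are $m_0\le23qn_0\le m/2$ edges.

\emph{Clusters are not split.}
Take an optimal partition, and suppose $u>0$ vertices of a cluster lie
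outside its largest piece. Each lies in a piece of size at most $10q$, and
so meets at least $9q$ crossing edges inside the cluster. Moving them all
to the largest piece saves at least $9qu/2$ edges and costs at most $4qu$.
No demand is affected, so this contradicts optimality.

\emph{Hubs are not split.}
Isolating the hubs is feasible and costs at most $\kappa D/10$. An optimum
therefore cuts at most a $1/20$ fraction of the $2\kappa D$ edges in each
hub. Hence some port shares its class with at least $19/20$ of the centers;
call that class dominant for the hub. Of the $\kappa$ demands between two
hubs, at most $\kappa/5$ have an endpoint outside the dominant class of its
hub. So the dominant classes are distinct, and moving every hub into its
dominant class is feasible. Each moved port previously met at least
$1.9\kappa$ crossing hub edges, and it has at most $\kappa$ other edges.
Centers have no other edges. The move thus strictly lowers the cost if any
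hub was split.

The optimal partitions are therefore exactly the lifts of optimal template
partitions. A fixed template edge is cut precisely when any chosen graph
edge representing it is cut.

\emph{Padding.}
Glue to one cluster vertex a fixed connected graph with $n-n_0$ new
vertices and $m-m_0$ edges. It exists because
$n-n_0\le m-m_0\le\binom{n-n_0+1}2$. It contains no demand endpoint, so
every optimum puts it in the class of the glued vertex. The conclusions are
unchanged.
\end{proof}

\section{The global minimum-cut lower bound}\label{sec:global-low}

\begin{theorem}\label{thm:global-low}
Let $1\le p\le m/(4n)$ be an integer. On simple graphs with exactly $n$
vertices, $m$ edges and $\lambda\le2p+1$, finding either $\lambda$ or a
minimum-cut shore requires $\Omega(n+\sqrt{mp})$ queries.
\end{theorem}

With $p=\lfloor m/(4n)\rfloor$, this and Theorem~\ref{thm:global-up} prove
Theorem~\ref{thm:global}. Smaller values of $p$ show that the dependence on
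$\lambda$ is also tight. We use the threshold vertex of~\cite{LRL26} and
the parity construction of~\cite{DHHM06}.

\begin{proof}
Let $X,X'$ be copies of $\mathbb Z_h$, where $h=\lfloor(n-1)/2\rfloor$. In
each copy, join elements at cyclic distance at most $p+1$. This Harary graph
is $(2p+2)$-edge-connected~\cite{Harary62}. Join a new vertex $z$ to $2p+1$
vertices of $X$. If $n$ is even, join one more vertex to $2p+2$ vertices of
$X$. So far there are at most $3m/4$ edges. Add one edge inside $X$ if
needed, so that an even number $2N=\Omega(m)$ remain to be placed.

Choose $N$ unused pairs $\{a,b\}\subseteq\mathbb Z_h$. This is possible
because $N+h(p+1)+1\le m/2+1\le\binom h2$. For each pair, put a switch on
$a,b\in X$ and their copies $a',b'\in X'$. Promise that the control string
$x$ has weight $p$ or $p+1$. Up to complement, only two shores can have cost
below $2p+2$. They are $X'$, of cost $2|x|$, and $\{z\}$, of cost $2p+1$.
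Both the value and the unique optimum reveal $|x|$, so (F1) gives
$\Omega(\sqrt{mp})$.

For the other term, take two copies of $\mathbb Z_t$ with
$t=\lfloor n/100\rfloor$. For each $i$, put a switch on $i,i+1,i',(i+1)'$.
The result is two cycles if the bits have even parity, and one cycle
otherwise. At vertex $0$, glue a fixed connected graph containing a new
leaf, chosen to bring the totals to $n$ and $m$. For even parity,
$\lambda=0$ and the minimum cut separates $0$ from $0'$. For odd parity,
$\lambda=1$ and no minimum cut separates them. Now (F1) gives $\Omega(n)$.
\end{proof}

\section{Multicut lower bounds for a prescribed edge count}\label{sec:multi-low}

\begin{theorem}\label{thm:multi-low}
The lower bounds~\eqref{eq:three} and~\eqref{eq:one} hold as stated in
Theorem~\ref{thm:multi}.
\end{theorem}

By Lemma~\ref{lem:template}, it is enough to construct suitable templates.
We first prove~\eqref{eq:one}, which also covers the sparsest case
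of~\eqref{eq:three}.

\subsection{Parallel thresholds with two terminals}

\begin{proof}[Proof of~\eqref{eq:one}]
Set
\[
 q=1+\Bigl\lceil\frac m{10^5n}\Bigr\rceil,\qquad
 t=\Bigl\lfloor\frac n{10^5q}\Bigr\rfloor,\qquad
 \kappa=\min\{k,q\},\qquad p=\lfloor q\kappa/2\rfloor.
\]
Then $2\le q\le m/n$, $q=\Theta(m/n)$ and $tq=\Theta(n)$. Join two terminals
by $t$ internally disjoint paths of three edges. The first edge of each path
has weight $2p+1$, and the last has weight $2p+2$. The middle edge is
variable, with its own block of Hamming weight $p$ or $p+1$. This is a
template of order $q$ with $\nu=2t$ and $D\le20t(q+2)\le40tq$,
so~\eqref{eq:fits} holds.

An optimum cuts just the lightest edge of each path. That is the middle edge
for a block of weight $p$, and the first edge for a block of weight $p+1$.
The optimum value is $2pt$ plus the number of heavier blocks, and the fixed
edges that are cut identify those blocks. Each of the three outputs thus
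determines the parity of their number. By (F1) and (F2), this requires
\[
 \Omega\bigl(t\sqrt{(p+1)(q^2-p)}\bigr)=\Omega(n\sqrt{q\kappa})
 =\Omega\bigl(\min\{m,\sqrt{mnk}\}\bigr)
\]
queries.
\end{proof}

\subsection{Checking a certificate with three terminals}

Let $L=2^\ell$ with $\ell\ge2$, and put $N=2\ell^2L$ and $w=2\ell^3$. Regard
$x\in\{0,1\}^N$ as a list of $L$ residues modulo $L^{2\ell}$, written in
binary. Define $\Sum_L(x)=1$ if some $\ell$ of them sum to zero. A positive
input has a certificate of $w$ bits, while (F3) gives
\begin{equation}\label{eq:sum}
 Q(\Sum_L)=\Omega(L/\sqrt\ell).
\end{equation}
For odd $q$, we encode each bit $x_i$ by a hidden $q\times q$ block of
Hamming weight $(q^2-1)/2+x_i$. By (F1), decoding one block takes
$\Omega(q^2)$ queries. A \emph{literal} is a statement $x_i=b$. It is
represented by a variable edge that uses the block for $x_i$ if $b=0$, and
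the complementary block if $b=1$. This edge has weight $q^2-1$ when the
literal is true and $q^2+1$ when it is false.

\begin{lemma}\label{lem:verifier}
There is $S=O(L\ell^6)$ such that, for every odd $q\ge S$, some
three-terminal template of order $q$ on these blocks has the following
properties.
\begin{itemize}
\item[(a)] It has at most $S$ nonterminals. Apart from $2w$ terminal edges
of weight $q^2+1$, its fixed edges have total weight at most $S$.
\item[(b)] Its optimum is $C_0+1-\Sum_L(x)$, for a known integer $C_0$.
\item[(c)] In every optimum, a designated fixed edge is cut if and only if
$\Sum_L(x)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Call the terminals $s_0,s_1,s_2$, and give their classes the labels $0,1,2$.
Other labels are allowed.

\emph{Selecting literals.}
Take $w$ internally disjoint paths, called \emph{lanes}, each of the form
\[
 s_0,\ y_1,\ y_2,\ \dots,\ y_{2N+1},\ s_1.
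\]
The edge $y_jy_{j+1}$ represents the $j$th of the $2N$ literals. The two
end edges have fixed weight $q^2+1$, and we treat them as false dummy
literals. If a lane is cut exactly once, its labels read $0\cdots01\cdots1$,
and we say that it \emph{selects} the literal on the cut edge.

\emph{The checking circuit.}
Take a NAND circuit whose inputs are the labels of the inner lane vertices.
When each lane selects a literal, the circuit is to accept exactly if these
literals, in lane order, specify all bits of $\ell$ distinct list entries,
and the specified values sum to zero. Such a circuit exists with
$O(L\ell^6)$ gates. Indeed, a lane selects literal $j$ when $y_j=0$ and
$y_{j+1}=1$. Each bit in the binary name of the selected literal is a
disjunction of these events, with the all-zero name reserved for dummies.
This takes $O(wN\log N)$ gates, and the remaining comparisons and additions
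take $\ell^{O(1)}$.

Give each gate a Boolean variable. For a gate $z$ with inputs $u,v$, use the
quadratic penalty
\[
 P_z=uv+2uz+2vz-2u-2v-3z+3,
\]
a form of Rosenberg's penalty~\cite{Rosenberg75}. On Boolean values it is
zero if $z=1-uv$, and a positive integer otherwise. With $o$ denoting the
output gate, put
\[
 \Psi=2\sum_zP_z+(1-o).
\]
All coefficients of $\Psi$ are integers, and the quadratic ones are
nonnegative.

\emph{Realizing $\Psi$ by fixed edges.}
To \emph{pin} a vertex to $\{a,b\}$, join it to $s_a$ and $s_b$ by two edges
of equal weight, one more than the total weight of its other edges. In an
optimum it has label $a$ or $b$, since otherwise relabeling it $a$ lowers
the cost. The two edges then contribute a constant.

Create a vertex for each gate, pinned to $\{0,1\}$. For a vertex $v$ with a
Boolean label, a unit edge to $s_0$ costs $v$, and one to $s_1$ costs $1-v$.
These edges realize any integer linear term up to a constant. For each unit
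of a product $uv$, add a path $u,\alpha,\alpha',v$ of unit edges. Here
$\alpha,\alpha'$ are new vertices, pinned to $\{0,2\}$ and $\{1,2\}$
respectively. The path has the following costs:
\[
\begin{array}{c|cccc}
(\alpha,\alpha')&(0,1)&(2,2)&(0,2)&(2,1)\\\hline
\text{cost}&2+u-v&2&2+u&3-v.
\end{array}
\]
The minimum is $2-v+uv$, and a linear term cancels the $-v$. After
minimizing over these auxiliary vertices, the new edges therefore cost
$\Psi$ plus a known constant. Their total weight, including pins, is
$O(L\ell^6)$. Choose $S\ge3$ to bound both this weight and the number of
nonterminals. This proves (a). At each nonterminal,
$\sum_e\lceil w_e/q\rceil\le S+(q+1)\le3q$, so we have a template of
order $q$.

\emph{Classifying the optima.}
Every lane must be cut. Selecting a true literal in each lane costs at most
$w(q^2-1)+S$ in total. Cutting any lane twice costs at least
$(w+1)(q^2-1)$, which is larger. So in an optimum each lane selects one
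literal, all pins are respected, and the cost is
\[
 C_0+2\cdot\#\{\text{lanes selecting a false literal}\}+2\sum_zP_z+(1-o)
\]
for a known $C_0$. Conversely, every choice of literals and gate values can
be completed to a partition of this cost.

The value $C_0$ is attainable exactly when the correctly evaluated circuit
accepts a list of true literals, that is, when $\Sum_L(x)=1$. Every optimum
then has $o=1$. If $\Sum_L(x)=0$, selecting any true literals and evaluating
the circuit correctly gives cost $C_0+1$. Every partition of that cost in
the displayed form has $o=0$, by parity. This proves (b), and (c) holds for
the pin edge from $o$ to $s_1$.
\end{proof}

\subsection{Completing the reduction}

\begin{proof}[Proof of~\eqref{eq:three}]
Put $d=\min\{m/n,\sqrt{nk}\}$ and $\Lambda=\lceil\log_2n\rceil^7$. We prove
a lower bound of $\Omega(nd/\Lambda^8)$. If $d<\Lambda^6$, this follows
from~\eqref{eq:one}, which gives at least $\Omega(n)$.

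Otherwise, let $q$ be the largest odd integer not exceeding $d/\Lambda^4$.
Let $L=2^\ell$ be the largest power of two with
\[
 L\le\min\Bigl\{\frac q\Lambda,\ \frac n{q\Lambda^3}\Bigr\}.
\]
Both quantities on the right are at least $\Lambda/2$, so $\ell\ge2$. Set
\[
 t=\Bigl\lfloor\frac n{qL\Lambda^3}\Bigr\rfloor\ge1,\qquad
 \kappa=\min\{q,\lfloor k/3\rfloor\}.
\]
For large $n$ we have $w\le\Lambda$ and $S\le L\Lambda\le q$. Take $t$
copies of the template in Lemma~\ref{lem:verifier}, on independent inputs,
and identify corresponding terminals.

We check~\eqref{eq:fits}. First, $q\nu\le qtL\Lambda\le n/\Lambda^2$. Next,
\[
 D\le10t\bigl(2w\lceil(q^2+1)/\kappa\rceil+q\bigr)=O(t\Lambda q^2/\kappa).
\]
The maximality of $L$ leaves two cases. If $2L>q/\Lambda$, then
$tq^2\le2n/\Lambda^2$. If $2L>n/(q\Lambda^3)$, then $t=1$ and
\[
 q^2/\kappa\le\max\{q,5q^2/k\}\le5n/\Lambda^4.
\]
In both cases $D=O(n/\Lambda)$. So~\eqref{eq:fits} holds for large $n$, and
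Lemma~\ref{lem:template} gives an instance with $3\kappa\le k$ demands.

The copies share only terminals, so an optimum is optimal on each copy. By
Lemma~\ref{lem:verifier}(b) and (c), each of the three outputs determines
the parity of the $t$ values of $\Sum_L$. As a function of the hidden bits,
this is the composition of parity, $\Sum_L$ and block decoding. By (F1),
(F2) and~\eqref{eq:sum}, it requires
\[
 \Omega\Bigl(t\cdot\frac L{\sqrt\ell}\cdot q^2\Bigr)
 =\Omega\Bigl(\frac{nq}{\Lambda^4}\Bigr)
 =\Omega\Bigl(\frac{nd}{\Lambda^8}\Bigr)
\]
queries. This completes the proofs of Theorems~\ref{thm:multi-low}
and~\ref{thm:multi}.
\end{proof}

\section{Consequences and further questions}\label{sec:discussion}

For $m\le n^{3/2}$, global minimum cut costs as many queries as
connectivity, and three-demand multicut costs as many as reading the graph,
up to polylogarithmic factors. Minimum $s$--$t$ cut lies between
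$\Omega(\sqrt{mn})$ and $\OO(\min\{m,n^{3/2}\})$. In particular, it is
polynomially harder than global cut when $m=n^a$ for a fixed $1<a<2$.

Its exact complexity is the main remaining question, and it is tied to
another open problem. In \emph{directed grid connectivity}, one queries
which edges of the grid on $\{0,\dots,N\}^2$ are present. The task is to
decide whether they contain a monotone path from $(0,0)$ to $(N,N)$.
Ambainis et al.~\cite{ABI20} prove an $\Omega(N^{3/2-\epsilon})$ lower bound
for every $\epsilon>0$. We know of no upper bound polynomially below $N^2$.

\begin{proposition}
For every large $N$ there are $n=\Theta(N^3)$ and $m=\Theta(N^4)$ with the
following property. If the minimum $s$--$t$ cut value on these sizes can be
computed with $T$ queries, then directed grid connectivity can be decided
with $O(T/N^2)$ queries.
\end{proposition}

\begin{proof}
Let $q\in\{N,N+1\}$ be odd, and encode each grid bit by a block as in
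Section~\ref{sec:multi-low}. Give present edges length $q^2-1$ and absent
edges length $q^2+1$. The undirected distance between the two corners is
$2N(q^2-1)$ exactly when the required path exists. By planar duality, this
distance is the minimum cut in the dual graph between the two halves of the
outer face. Subdivide each dual edge at a terminal, and give the piece at
the terminal the fixed weight $q^2+1$. This preserves the minimum cut and
yields a template with $\nu=N^2+4N$. For $\kappa=1$ it has $D=O(N^3)$.
Apply Lemma~\ref{lem:template} with $n=1300(q\nu+D)$ and $m=qn$, and then
(F1) and (F2).
\end{proof}

Thus any polynomial speedup for $s$--$t$ cut at $m=\Theta(n^{4/3})$ would
give one for the grid. An $\OO(\sqrt{mn})$ algorithm would determine the
grid exponent to be $3/2$. Two further questions are whether the algorithms
for Theorems~\ref{thm:global} and~\ref{thm:sparse} can be made
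time-efficient, and whether the term $k\min\{C,n\}$ in~\eqref{eq:upper} is
necessary.

\appendix
\section{Spectral sparsification of unweighted graphs}\label{sec:sparse}

For an edge $e=uv$, let $b_e=e_u-e_v$, and let $R_e=b_e^\T L_G^\dagger b_e$
be its effective resistance.

\begin{lemma}[Excess resistance]\label{lem:excess}
Let $h\ge1$ and $W=\{v:d(v)\ge h\}$. There are numbers $r_e\ge0$, indexed by
the edges inside $W$, such that
\[
 R_e\le\frac4h+r_e,\qquad\sum_er_e\le\frac{4n}h.
\]
\end{lemma}

\begin{proof}
Treating components separately, assume that $G$ is connected and
$W\ne\emptyset$. For $x\in V$ and $v\in W$, let $\Phi_{xv}$ be the
probability that a simple random walk from $x$ first meets $W$ at $v$, where
time zero counts. For $u\in W$, let $P_{ux}=1/d(u)$ if $ux\in E$, and zero
otherwise. Put $M=P\Phi$, and let $\Delta$ be the diagonal matrix of degrees
on $W$.

For $y\in\mathbb R^W$, the vector $\Phi y$ is the unique extension of $y$
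that is harmonic outside $W$. The vector $L_G\Phi y$ vanishes outside $W$
and equals $\Delta(I-M)y$ on $W$. Hence
\begin{equation}\label{eq:schur}
 \Phi^\T L_G\Phi=\Delta(I-M).
\end{equation}
It follows that $M$ has real eigenvalues $\mu_i\le1$, with eigenvectors
$\phi_i$ that are orthonormal for the inner product given by $\Delta$. Only
constant vectors have eigenvalue one. The entries of $P$ are at most $1/h$,
and $\Phi M$ is a stochastic matrix with $n$ rows. Therefore
\[
 \sum_i\mu_i^2=\operatorname{tr}(P\Phi M)
 =\sum_{x\in V}\sum_{u\in W}P_{ux}(\Phi M)_{xu}\le\frac nh.
\]
So at most $4n/h$ eigenvalues exceed $1/2$.

For $u,v\in W$, the potential of a unit electrical flow from $u$ to $v$ is
harmonic outside $W$. Its restriction $y$ to $W$ thus solves
$\Delta(I-M)y=e_u-e_v$. Expanding in the eigenbasis gives
\[
 R_{uv}=\sum_{i:\mu_i<1}\frac{(\phi_i(u)-\phi_i(v))^2}{1-\mu_i}.
\]
Since $\sum_i\phi_i\phi_i^\T=\Delta^{-1}$, the terms with $\mu_i\le1/2$ sum
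to at most $2/d(u)+2/d(v)\le4/h$. Let $r_{uv}$ be the sum of the other
terms. By~\eqref{eq:schur},
\[
 \sum_{uv\in E:\,u,v\in W}(\phi_i(u)-\phi_i(v))^2
 \le(\Phi\phi_i)^\T L_G(\Phi\phi_i)=1-\mu_i.
\]
Each of the at most $4n/h$ remaining indices therefore contributes at most
one to $\sum_er_e$.
\end{proof}

To obtain sampling probabilities, we approximate $L_G+\gamma I$ for
geometrically decreasing $\gamma$, as in~\cite{LMP13,KLMMS17}.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Say that $H$ is $(\eta,\gamma)$-accurate if
\[
 -\eta(L_G+\gamma I)\preceq L_H-L_G\preceq\eta(L_G+\gamma I).
\]
The empty graph is $(1/2,n)$-accurate, since $L_G\preceq nI$. We describe a
round that turns a known $(1/2,\gamma)$-accurate graph $H$ into an
$(\varepsilon/2,\gamma/2)$-accurate reweighted subgraph $H'$.

\emph{The sample.}
Put $\tau_e=3b_e^\T(L_H+\gamma I)^{-1}b_e$, which can be computed from the
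endpoints of $e$. Accuracy gives
$\frac12(L_G+\gamma I)\preceq L_H+\gamma I\preceq3(L_G+\frac\gamma2I)$, so
\[
 b_e^\T(L_G+\tfrac\gamma2I)^{-1}b_e\le\tau_e\le6R_e.
\]
Let $\alpha=\lceil200\varepsilon^{-2}\ln(2n)\rceil$, and let $p_e$ be
$\min\{1,\alpha\tau_e\}$ rounded up to a power of two. Keep each edge
independently with probability $p_e$, and give it weight $1/p_e$ in $H'$.

Conjugating $L_{H'}-L_G$ by $(L_G+\frac\gamma2I)^{-1/2}$ gives a sum of
independent centered symmetric matrices $Y_e$. Edges with $p_e=1$ contribute
zero. For the others $p_e\ge\alpha\tau_e$, so $\|Y_e\|\le1/\alpha$ and
$\sum_e\mathbb EY_e^2\preceq I/\alpha$. The matrix Bernstein
inequality~\cite[Theorem 6.1]{Tropp12} gives
\[
 \Pr\Bigl[\Bigl\|\sum_eY_e\Bigr\|>\varepsilon/2\Bigr]
 \le2n\exp(-\alpha\varepsilon^2/12)\le(2n)^{-15}.
\]
Outside this event, $H'$ has the required accuracy.

\emph{Acquiring the sample.}
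Give each slot an independent uniform number $\xi\in[0,1)$, known to the
algorithm. Only finitely many of its bits are needed. An edge is kept when
its owning slot has $\xi<p_e$. For an edge owned in layer $h$,
Lemma~\ref{lem:excess} gives
\[
 p_e\le12\alpha R_e\le48\alpha/h+12\alpha r_e.
\]
First read every slot of the layer with $\xi<48\alpha/h$. These slots are
known without queries, and their expected number is at most $96\alpha n$.
The expected number of kept edges owned by the other slots of the layer is
at most $12\alpha\sum_er_e\le48\alpha n/h$. Both bounds are at least
$48\alpha$. By Chernoff's inequality, neither count exceeds twice its bound,
except with probability at most $(2n)^{-15}$. Capped enumeration finds the
remaining kept edges with
\[
 \OO\bigl(\sqrt{2nh\cdot96\alpha n/h}\bigr)=\OO(n\sqrt\alpha)
\]
queries, and retrieving them takes $O(\alpha n)$ more. Abort if a cap is
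exceeded. Summed over the layers, the round uses $\OO(n/\varepsilon^2)$
queries and keeps $\OO(n/\varepsilon^2)$ edges.

\emph{Termination.}
After $O(\log n)$ rounds we have an $(\varepsilon/2,\gamma)$-accurate graph
$H$ with $\gamma\le n^{-2}$. Every positive eigenvalue of $L_G$ is at least
$n^{-2}$. Indeed, a corresponding unit eigenvector has an entry of magnitude
at least $n^{-1/2}$, joined by a path of fewer than $n$ edges to an entry of
opposite sign, and Cauchy--Schwarz applies along that path. Hence
$L_G+\gamma I\preceq2L_G$ on the range of $L_G$. Since $H$ is a reweighted
subgraph, $L_H$ vanishes on the kernel of $L_G$. So $H$ is an
$\varepsilon$-sparsifier. A union bound over rounds and layers keeps the
failure probability below $0.01$.
\end{proof}

\end{document}
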